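\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\overline{\mathcal H}}
\newcommand{\Hyp}{\mathcal{H}yp}
\newcommand{\BHyp}{\overline{\mathcal{H}yp}}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Integral classes of loci of curves with subcanonical points}
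\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subcanonical points, hyperelliptic curves, minimal strata of Abelian differentials, integral Chow rings}

\begin{abstract}
We work in the integral Chow ring of the stack of stable pointed curves of arbitrary genus. We give closed formulae for the closure of the locus of hyperelliptic curves with a marked Weierstrass point, for the closure of the locus of subcanonical points, and for the difference of its odd and even parts. The formulae are built from sums over level graphs of products of Chern classes, and have no denominators. As an application, we determine the integral classes, torsion included, of the three codimension-two loci in genus three and four whose rational classes were computed by Chen and Tarasca.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth curve of genus $g\geq 2$. A point $p\in C$ is {\it subcanonical} when some holomorphic differential on $C$ has its only zero at $p$. Such pairs $(C,p)$ form a locus $\HH_{g,1}\subset\MM_{g,1}$ of codimension $g-1$, the projectivization of the minimal stratum of Abelian differentials. The parity of $h^0(C,\OO((g-1)p))$ splits this locus into two parts $\HH^\even_{g,1}$ and $\HH^\odd_{g,1}$.

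Kontsevich and Zorich \cite{KZ} showed that $\HH_{g,1}$ has three components for $g\geq4$. One is the locus $\Hyp_{g,1}$ of Weierstrass points on hyperelliptic curves, which is even exactly when $g\equiv0,3 \bmod 4$. The others are the non-hyperelliptic components $\HH^+_{g,1}\subseteq\HH^\even_{g,1}$ and $\HH^-_{g,1}\subseteq\HH^\odd_{g,1}$. For $g=3$, the even part is $\Hyp_{3,1}$ and the odd part is the locus $\FF_{3,1}$ of hyperflexes of plane quartics.

Chen and Tarasca \cite{CT} computed the rational classes of $\BHyp_{3,1}$ and $\overline\FF_{3,1}$ in $\BM_{3,1}$, and of the image $\BH^+_4$ of $\BH^+_{4,1}$ in $\BM_4$. Today there are algorithms in every genus. The hyperelliptic class is covered by Faber and Pandharipande \cite{FaP}; see \cite{CaT} for closed formulae in genus two. The class of $\BH_{g,1}$ is given by Sauvaget's recursion \cite{Sa}, or through the double ramification cycle \cite{FP,HS,BHPSS}. Holmes, Politopoulos and Sauvaget \cite{HPS} separated the two parities, after work of Wong \cite{Wo}.

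All these results have rational coefficients. The integral Chow rings of moduli stacks of curves contain much torsion \cite{La,DPV,Pe,Bi,BZ}, which is lost when one divides by orders of automorphism groups or applies Grothendieck--Riemann--Roch. Our main result is a set of closed formulae which hold in every genus with integer coefficients.

To state it, let $\pi\colon C\to B$ be a family of nodal curves. A {\it level structure} of length $k$ on a fiber consists of
\begin{itemize}
\item an ordered partition of its components into non-empty subcurves $C_1,\dots,C_k$, called levels, with $C_1$ on top;
\item an integer $\kappa_q\geq1$ for each node $q$ joining two different levels.
\end{itemize}
Set $m=\prod_q\kappa_q$. On $C_i$, let $N_i^+$ (respectively $N_i^-$) be the divisor $\sum\kappa_q q$ over the nodes leading to higher (respectively lower) levels. Level structures of length $k$ are parameterized by a stack $\xi\colon B_k\to B$, and $\xi$ is representable and finite on each connected component. For $B=\BM_{g,1}$, these components are the quotients $[\BM_\Gamma/\operatorname{Aut}\Gamma]$, where $\Gamma$ is a stable graph with levels and integers $\kappa_q$, and with no edge inside a level.

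Suppose that each $B_k$ carries $K$-theory classes $K_1,\dots,K_k$, of ranks $r_1,\dots,r_k$. For $n\in\ZZ$ define
\begin{equation}\label{Sigma}
\Sigma_n(K):=\sum_{k\geq1}(-1)^{k-1}\,\xi_*\Bigg(m\sum_{n_1,\dots,n_{k-1}\geq0}\ \prod_{i=1}^k c_{r_i+n_i-n_{i-1}}(K_i)\Bigg),\qquad n_0=n,\quad n_k=0.
\end{equation}
We use two choices. For a line bundle $L$ on $C$, set
\begin{equation}\label{KI}
\Phi(L):=\Sigma_0(K),\qquad K_i=-R\pi_*\big(L|_{C_i}(N_i^+-N_i^-)\big).
\end{equation}
For $B=\BM_{g,1}$ and integers $d\geq1$, $j\geq0$, set $\Psi_j(d):=\Sigma_{-1-j}(K)$, where
\begin{equation}\label{KII}
K_i=R^1\pi_*\OO_{C_{\geq i}}-R^1\pi_*\OO_{C_{>i}}+\pi_*\frac{\OO_{C_i}(-N^-_{i,\rm red})}{\OO_{C_i}(-N_i^-)}-\pi_*\frac{\OO_{C_i}(N_i^++dp)}{\OO_{C_i}}.
\end{equation}
Here $C_{\geq i}=C_i\cup\dots\cup C_k$, and $p$ counts only when it lies on $C_i$. A term of (\ref{Sigma}) vanishes unless $r_i+\dots+r_k\geq0$ for all $i\geq2$. This bounds the $\kappa_q$, so the sums are finite.

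Finally, let $\rho\colon\Hilb\to\BM_{g,1}$ be the relative Hilbert scheme of subschemes $D$ of length $g-1$. Inserting an {\it exceptional} $\PP^1$ at each node where $D$ is not Cartier gives a family of nodal curves over $\Hilb$ with a line bundle $\OO(D)$ (see \S\ref{hilb}). For this family we omit from (\ref{Sigma}) the level structures in which $C_1$ is a union of exceptional components.

\begin{thm}\label{main}
For every $g\geq2$, the following equalities hold in the integral Chow group $\CH^{g-1}(\BM_{g,1})$:
\begin{align}
[\BHyp_{g,1}]&=\Psi_0(2),\tag{i}\\
[\BH^\odd_{g,1}]+[\BH^\even_{g,1}]&=\Phi\big(\omega(-(2g-2)p)\big),\tag{ii}\\
[\BH^\odd_{g,1}]-[\BH^\even_{g,1}]&=\rho_*\Big(\Phi\big(\omega(-D-(g-1)p)\big)\cdot\Phi\big(\omega(-2D)\big)\Big).\tag{iii}
\end{align}
\end{thm}

In genus three the sums can be evaluated by hand. For $i=1,2$, let $\xi_i\colon\BM_{i,2}\times\BM_{3-i,1}\to\BM_{3,1}$ be the gluing map. Write $\psi',\psi''$ for the cotangent classes at the node on the first and second factor, and $\lambda',\lambda''$ for the first Chern classes of their Hodge bundles. We obtain the integral form of \cite[Theorem 1.1]{CT}.

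\begin{thm}\label{three}
In $\CH^2(\BM_{3,1})$ one has
\begin{align*}
[\BHyp_{3,1}]={}&7\psi^2-3\lambda\psi+\lambda_2-\xi_{1*}(11\psi+\psi''-3\lambda'-\lambda'')-\xi_{2*}(3\psi-\lambda')\\
&+\delta_{1|1}+3\delta_{1|2}+\delta_{111}-\gamma_2,\\
[\overline\FF_{3,1}]={}&28\psi^2-7\lambda\psi+(\lambda^2-2\lambda_2)-\xi_{1*}(26\psi+10\psi''-5\lambda'')-\xi_{2*}(7\psi+\psi'-\lambda'')\\
&+5\delta_{111}-\gamma_1-4\gamma_2.
\end{align*}
\end{thm}

The summand $\lambda^2-2\lambda_2$ is a non-zero torsion class, and the rational formula for $\overline\FF_{3,1}$ in \cite{CT} does not hold integrally even on $\MM_{3,1}$ (Remark \ref{torsion}). As a check, the two classes push forward to $8(9\lambda-\delta_0-3\delta_1)$ and $308\lambda-32\delta_0-76\delta_1$ in $\BM_3$, in agreement with \cite{HM} and \cite{Cu}.

In genus four we obtain the integral form of \cite[Theorem 1.2]{CT}. The proof uses the rational statement.

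\begin{thm}\label{four}
In $\CH^2(\BM_4)$ one has
\begin{align*}
[\BH_4^+]={}&240\kappa_2-792\lambda^2+82\lambda\delta_0-600\lambda\delta_1+276\lambda\delta_2+20\delta_0^2+82\delta_0\delta_1+432\delta_1^2\\
&+276\delta_1\delta_2+576\delta_2^2-40\delta_{00}-108\gamma_1+40\delta_{01a}-480\delta_{1|1}.
\end{align*}
\end{thm}

Our method is the following. On smooth curves, $\Hyp_{g,1}$ and $\HH_{g,1}$ are degeneracy loci, and the term $k=1$ of (\ref{Sigma}) is the Porteous formula. On reducible curves the degeneracy scheme has components of excess dimension. We determine all components of the normal cone of a universal version of this scheme, with their multiplicities. This is an equality of cycles, so it loses no torsion. It factors the equivariant Euler class into a part with only negative powers of the equivariant parameter and a polynomial part, and these conditions determine both factors. To separate the parities, we intersect two loci in the Hilbert scheme.

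Several ingredients have antecedents. The multiplicity $m$ occurs in \cite{Sa,FP,HS}. Chern classes of direct images on subcurves occur in the wall-crossing formula of Abreu and Pagani \cite{AP}. The excess in the hyperelliptic Porteous formula was studied by Esteves \cite{Es} in genus three, and Nesterov \cite{Ne} removes contracted components rationally by wall-crossing. We solve the factorization by the usual recursion for a Birkhoff decomposition \cite{CK}, and we use the residue as a cosection in the manner of \cite{KL}. Finding a component inside the intersection of two known loci is the strategy of \cite{CT}.

In \S\ref{data} we set up the two degeneracy problems, and in \S\ref{cone} we compute their normal cones. The three parts of Theorem \ref{main} are proved in \S\ref{hyp}, \S\ref{sub} and \S\ref{parity}. Theorems \ref{three} and \ref{four} are proved in \S\ref{g3} and \S\ref{g4}.

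One point remains open. Parts (ii) and (iii) give twice the class of each non-hyperelliptic component, so they determine the class itself up to an element killed by two. This ambiguity does not arise for $g\leq3$. We remove it over the locus of irreducible curves in every genus (Proposition \ref{det}), and after push-forward to $\BM_4$ (Theorem \ref{four}). We have not been able to remove it on all of $\BM_{g,1}$ for $g\geq4$.

\vskip4pt
\noindent{\bf Notation.}
We work over $\mathbb C$. All stacks are quotient stacks, and $\CH$ denotes their integral Chow groups \cite{EG}. All push-forwards are along proper representable maps. We write $\PP V$ for the lines in a bundle or cone $V$, and $h=c_1(\OO(1))$. For a $K$-theory class $K$ of rank $r$, set $e(K)=\sum_{j\geq0}c_j(K)t^{r-j}$, a Laurent series in $t^{-1}$.

We write $\EE$ for the Hodge bundle, $\lambda_i=c_i(\EE)$, $\lambda=\lambda_1$, and $\psi$ for the cotangent class at $p$. The map forgetting $p$ is $\varpi\colon\BM_{g,1}\to\BM_g$. In genus three and four, $\kappa_1=\varpi_*\psi^2$ and $\kappa_2=\varpi_*\psi^3$, and the $\delta_i$ are the boundary divisors of $\BM_g$. We use the classes of the following closed strata:
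\begin{itemize}
\item $\delta_{00}$, irreducible curves with two nodes; $\delta_{01a}$, curves with a rational nodal tail; $\delta_{1|1}$, curves with two unmarked elliptic tails;
\item $\gamma_i$, curves with an unmarked component of genus $i$ meeting a second component twice;
\item in $\BM_{3,1}$: $\delta_{111}$, chains of three elliptic curves with $p$ on an end; $\delta_{1|2}$, curves with $p$ on a rational component joining tails of genus one and two.
\end{itemize}

\section{Two linear problems on nodal curves}\label{data}

In this section we describe a setting which covers both sections of line bundles and rational functions, and which is preserved by passing to subcurves.

\subsection{Data}
A {\it datum} consists of a smooth stack $B$, a projective family $\pi\colon C\to B$ of possibly disconnected nodal curves, and one of the following.

(I) A line bundle $F=L$ on $C$. A {\it solution} on a fiber is a section of $L$.

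(II) Disjoint effective divisors $P$ and $N$ in the smooth locus of $\pi$, which are \'etale locally sums of disjoint sections with multiplicities, together with a locally constant partition of the support of $N$ into {\it blocks}. Let $C'$ be obtained from $C$ by contracting each block, with its scheme structure from $N$, to a reduced point. Set $F=\OO_{C'}(P)$. A {\it solution} on a fiber is an element of $H^0(F)/H^0(\OO_{C'})$.

We always require {\it versality}: at every point, the Kodaira--Spencer map is onto the first-order deformations of $(C,L)$, respectively of $C$ marked by the support of $P+N$. A solution is {\it active} on a component if it is non-zero there in type I, and non-constant there in type II.

A {\it presentation} is a map $d\colon V_0\to V_1$ of vector bundles on $B$ representing $R\pi_*F$, taken modulo $\pi_*\OO_{C'}$ in type II. On each fiber its kernel is the space of solutions and its cokernel is $H^1(F)$. Set $K=V_1-V_0$ and $r=\rk K$. In type II we take $V_0=\pi_*(\OO(P)/\OO)$ and $V_1=R^1\pi_*\OO_{C'}$. In type I we take $V_i=\pi_*G^i$, for a resolution $0\to L\to G^0\to G^1\to0$ by sufficiently positive vector bundles.

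\subsection{Splitting a datum}\label{split}
Over $B_2$, write $Y=C_1$ and $X=C_2$. Both inherit data. In type I they carry $L|_Y(-N_1^-)$ and $L|_X(N_2^+)$. In type II, the curve $X$ has polar divisor $P|_X+N_2^+$, and its blocks are the traces on $X$ of the blocks of $N$. The curve $Y$ has polar divisor $P|_Y$ and second divisor $N|_Y+N_1^-$. Two points of the latter lie in the same block if they map to the same connected component of the image of $X\cup N$ in $C'$. We mark objects attached to these data by $Y$ and $X$. The following facts follow from the definitions.

(a) The stack $B_2$ is smooth, and is locally smooth over the product of the deformation spaces of the two data. If $\nu$ nodes join $Y$ to $X$, then $\dim B_2=\dim B-\nu$ and $r=r_Y+r_X+\nu$.

(b) The solutions on $Y$ are the solutions $s$ on $C$ which are inactive on $X$ and have order at least $\kappa_q$ on $Y$ at each joining node $q$. In type II, the order of $s$ means that of $s-s(q)$.

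(c) Splitting $Y$ again, or splitting $X$ again, gives the same stack $B_3$ with the same three data. Iterating, we get $k$ data over $B_k$. Starting from $L$, their classes $K_i$ are those of (\ref{KI}). Starting from $P=dp$ and $N=0$, they are those of (\ref{KII}).

For the last assertion, note that contracting each connected component of $C_{>i}$ in $C_{\geq i}$ gives a curve whose $H^1(\OO)$ is the kernel of $H^1(\OO_{C_{\geq i}})\to H^1(\OO_{C_{>i}})$. Thickening the blocks adds the third term of (\ref{KII}).

In type I we present $Y$ and $X$ by restricting and twisting the $G^i$; only finitely many twists will matter. In both types we then have maps of complexes $V^Y_\bullet\to V_\bullet\to V^X_\bullet$ over $B_2$. Here $V_0^Y\subseteq V_0$ is a subbundle, and $V_1\oplus V_0^X\to V_1^X$ is surjective.

\subsection{The cones $A$ and $S$}
Let $Z\subseteq V_0$ be the substack defined by $ds=0$. Let $A^\circ\subseteq Z$ be the open locus of solutions active on every component, and let $A$ be its closure.

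\begin{lem}\label{transv}
The section $ds$ of $V_1$ is transverse to zero along $A^\circ$, even if one only allows deformations which preserve all nodes. In particular, $A^\circ$ is smooth of dimension $\dim B-r$, and its part over smooth curves is dense.
\end{lem}

\begin{proof}
The cokernel $H^1(F)$ is spanned by the classes of principal parts $1/z$ at general points of the components. In type I, deforming $L$ by the cocycle $1+\varepsilon/z$ changes $ds$ by the class of $\pm s/z$. In type II, deforming $C$ by the vector field $z^{-1}\partial_z$ changes it by the class of $\pm s'/z$. At a general point of an active component, these are non-zero multiples of the class of $1/z$.
\end{proof}

Let $S'\subseteq V_1$ be the closure of the image of $d$. Over each component of $B$, set $S=S'$ if $d$ is generically injective, and $S=\emptyset$ otherwise. Thus $S$ has codimension $r$, while $S'$ has larger codimension when $S$ is empty.

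Let $\mathbb G_m$ scale $V_0$ and $V_1$, so that their equivariant Chow rings are $\CH^*(B)[t]$. Set
\[
a:=[A]/e(V_0),\qquad b:=[S].
\]
Then $b$ is a polynomial in $t$, homogeneous of total degree $r$. The total space of $\OO(-1)$ over $\PP A$ maps birationally onto $A$. Hence $[A]$ is the push-forward of $e(V_0/\OO(-1))\cap[\PP A]$, that is,
\begin{equation}\label{segre}
a=\sum_{j\geq0}a_j\,t^{-1-j},\qquad a_j=\text{the push-forward to $B$ of } h^j\cap[\PP A].
\end{equation}

Locally, $A$ and $S$ are pulled back from a deformation space by a smooth map. So $a$ and $b$ commute with any base change for which the new datum is versal.

\section{The normal cone}\label{cone}

Let $\mathfrak C\subseteq V_0\oplus V_1$ be the normal cone of $Z$ in $V_0$, the flat limit of the graphs $\{v=ds/\varepsilon\}$ as $\varepsilon\to0$. It has pure dimension $\dim V_0$. Over $B_2$, let $\widetilde S_X\subseteq V_1$ be the preimage of $S_X$. Since $S_X$ is invariant under translation by the image of $V_0^X$, the substack $\widetilde S_X$ is reduced, of codimension $r_X$, and of class $b_X$.

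\begin{thm}\label{nc}
For every datum, one has the equality of cycles
\[
[\mathfrak C]=[A\times_BV_1]+[0\times_BS]+\xi_*\big(m\,[A_Y\times_{B_2}\widetilde S_X]\big).
\]
\end{thm}

\subsection{A local normal form}\label{nf}
Theorem \ref{nc} is local on $B$, so we pass to a smooth chart. Both sides are pulled back from cycles on $Z\times_B[V_1/V_0]$ which do not depend on the presentation; for the left side this is the relative intrinsic normal cone of \cite{BF}. We may therefore choose a reduced divisor $H$, \'etale over $B$, of large degree on every component and away from the special points, and use
\[
V_0=\pi_*F(H)\ \ \text{(modulo $\pi_*\OO_{C'}$ in type II)},\qquad V_1=\pi_*(F(H)|_H).
\]

Fix a closed point $z\in Z$, that is, a fiber with a solution. Let $Y$ be the union of the active components and $X$ the union of the others; either may be empty. Let $\kappa_q$ be the order of the solution on $Y$ at $q\in Y\cap X$. Near $z$ we have $V_1=V_1^Y\oplus V_1^X$, according to the position of the points of $H$.

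Let $(R,\mathfrak m)$ be the completed local ring of $V_0$ at $z$, and let $s$ be the universal section of $F(H)$ over $R$. At $q\in Y\cap X$, the completed local ring of the curve is $R[[x,y]]/(xy-\tau_q)$, where $y$ is a coordinate on $Y$. Write $\kappa=\kappa_q$. We can choose the trivialization of $L$ in type I, or the coordinates in type II, so that
\begin{equation}\label{normal}
s=y^\kappa+\alpha_{q,\kappa-1}y^{\kappa-1}+\dots+\alpha_{q,1}y+f(x),\qquad\alpha_{q,j}\in\mathfrak m,\quad f\in R[[x]].
\end{equation}
Indeed, this is clear modulo $\mathfrak m$. Suppose it holds up to an error $y^\kappa\epsilon(y)$ with coefficients in $\mathfrak m^n$. In type I, change the trivialization by $1+\epsilon$. In type II, replace $(x,y)$ by $(x/u,yu)$ with $u=1+\epsilon/\kappa$. The new error has coefficients in $\mathfrak m^{n+1}$, and the process converges.

Now restrict the formal family over $R$ to the open set $X\setminus Y$, and fill in each puncture by the disc with coordinate $x$. In type I, extend $L$ by the chosen trivialization. Allowing poles of order $\kappa_q$ at $x=0$, we get a formal deformation over $R$ of the datum on $X$, with presentation $d^X\colon V_0^X\to V_1^X$. Modulo the $\tau_q$, it is the deformation of \S\ref{split}.

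On the punctured disc $y=\tau_q/x$. So (\ref{normal}) shows that $s$ defines an element $s_X\in V_0^X$, with polar part
\begin{equation}\label{polar}
\tau_q^\kappa x^{-\kappa}+\alpha_{q,\kappa-1}\tau_q^{\kappa-1}x^{1-\kappa}+\dots+\alpha_{q,1}\tau_qx^{-1}
\end{equation}
at $q$. The $V_1^X$-component of $ds$ is $d^X(s_X)$.

\subsection{Proof of Theorem \ref{nc}}
We first find the support. By versality, the deformation of $X$ just constructed is pulled back from $B_2$ (from $B$, if $Y$ is empty). The pull-back of $S'_X$ is a closed cone over $R$ which contains $d^X(s_X)$, and hence all its multiples. Therefore the fiber of $\mathfrak C$ over $z$ lies in $V_1^Y\times S'_X$.

As $z$ varies, we find that $\mathfrak C$ lies in the union of $A\times V_1$, $0\times S'$, and the images of the loci $A_Y\times_{B_2}\widetilde S'_X$. By Lemma \ref{transv} and \S\ref{split}(a), such a locus has dimension
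\[
\dim B-\nu-r_Y+\rk V_1-\operatorname{codim}S'_X=\dim V_0-(\operatorname{codim}S'_X-r_X).
\]
So only the loci in the statement can give components of $\mathfrak C$.

By Lemma \ref{transv}, a general solution in a component of $A_Y$ has order exactly $\kappa_q$ at each $q$, so it determines the level structure. Thus the components of the loci in the statement map birationally onto distinct substacks of $V_0\oplus V_1$.

To find the multiplicities, take $z$ general in a component of $A_Y$ over which $S_X$ is non-empty; the first two terms are the cases $X=\emptyset$ and $Y=\emptyset$. By \S\ref{split}(a), the datum on $X$ is then general, so $d^X$ is split injective over $R$. Complete the polar coefficients at the points $q$ to linear coordinates on $V_0^X$, and let $\sigma_i$ be the remaining coordinates of $s_X$. Let $\theta_l$ be the coordinates of the $V_1^Y$-component of $ds$. By (\ref{polar}), the ideal of $Z$ in $R$ is
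\begin{equation}\label{ideal}
\big(\theta_l,\ \sigma_i,\ \tau_q^{\kappa_q},\ \alpha_{q,j}\tau_q^j\big),\qquad 1\leq j<\kappa_q.
\end{equation}

We claim that $\tau_q,\sigma_i,\alpha_{q,j},\theta_l$ are part of a regular system of parameters. For the $\tau_q$ this is versality. Modulo these, $s\mapsto s_X$ is restriction to $X$, so the $\sigma_i$ are independent linear forms, since $H$ is large. Modulo these too, the $\alpha_{q,j}$ cut out the subbundle $V_0^Y$, which has codimension $\sum(\kappa_q-1)$. On $V_0^Y$, Lemma \ref{transv} applies to the $\theta_l$. This proves the claim, and shows that these parameters define $A_Y$.

Set each generator in (\ref{ideal}) equal to $\varepsilon$ times a new variable $v$. These variables are coordinates on $V_1^Y\oplus V_0^X$, the fiber of $\widetilde S_X$. Over the field $\mathbb C(v)$, and up to a smooth factor, the closure of the family of graphs is given by
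\[
\theta_l=\varepsilon v_l,\qquad\sigma_i=\varepsilon v'_i,\qquad\tau_q^{\kappa_q}=\varepsilon v_{q,\kappa_q},\qquad\alpha_{q,j}=\tau_q^{\kappa_q-j}\,v_{q,j}/v_{q,\kappa_q}.
\]
Its fiber at $\varepsilon=0$ has coordinate ring $\mathbb C(v)[\tau_q]/(\tau_q^{\kappa_q})$. It lies over $A_Y$ and has length $m$. \hfill$\square$

\subsection{Solving for $A$}
Let $u$ and $v$ be rules which assign a class to each datum, compatibly with versal base change. Assume that $v$ is a polynomial in $t$ of total degree $r$. Set
\[
u\star v:=\xi_*(m\,u_Yv_X).
\]
The sum is finite, since $r_X<0$ for large $\kappa_q$. The product is associative by \S\ref{split}(c), and we adjoin a unit $1$. Write $e$ for the rule $e(K)$, and set $\beta:=-b+b\star b-b\star b\star b+\cdots$. This is a finite sum on each base, and $(1+b)\star(1+\beta)=1$.

Let $[\PP Z]^\vir\in\CH_*(\PP Z)$ be the localized top Chern class of the section $ds$ of $V_1(1)$ on $\PP V_0$.

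\begin{cor}\label{inv}
For every datum:
\begin{enumerate}
\item $\Sigma_n(K)$ is the coefficient of $t^n$ in $e+e\star\beta$;
\item $a_j=\Sigma_{-1-j}(K)$ for $j\geq0$;
\item $[\PP A]=[\PP Z]^\vir+\xi_*\big(m\,\beta_X(h)\cap[\PP Z_Y]^\vir\big)$ in $\CH_*(\PP Z)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each graph $\{v=ds/\varepsilon\}$ is a subbundle with quotient $V_1$, so $\mathfrak C$ has equivariant class $e(V_1)$. By \S\ref{split}(a), the class of $A_Y\times_{B_2}\widetilde S_X$ is $e(V_0)a_Yb_X$. Dividing Theorem \ref{nc} by $e(V_0)$ gives
\[
1+e=(1+a)\star(1+b),\qquad\text{hence}\qquad a=e+\beta+e\star\beta.
\]
Now $\beta$ is a polynomial, and $a$ has only negative powers of $t$ by (\ref{segre}). So $a$ is the polar part of $e+e\star\beta$, and $\beta=-[e+e\star\beta]_+$, where $[\ ]_+$ is the polynomial part. Iterating,
\[
e+e\star\beta=e-e\star[e]_++e\star\big[e\star[e]_+\big]_+-\cdots.
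\]
In the $k$-th term, let $n_i\geq0$ be the exponent of $t$ taken from the bracket which begins at level $i+1$. Then level $i$ contributes $c_{r_i+n_i-n_{i-1}}(K_i)$. This proves (1) and (2).

For (3), restrict Theorem \ref{nc} to $s\neq0$, divide by $\mathbb G_m$, and intersect with the zero section of $V_1(1)$. We get
\[
[\PP Z]^\vir=[\PP A]+\xi_*\big(m\,b_X(h)\cap[\PP A_Y]\big).
\]
Multiplying on the right by $1+\beta$, with $t=h$, gives (3).
\end{proof}

\section{The locus \texorpdfstring{$\BHyp_{g,1}$}{Hyp}}\label{hyp}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take the datum of type II on $\BM_{g,1}$ with $P=2p$ and $N=0$. On a smooth curve, a non-zero solution exists exactly when $[C,p]\in\Hyp_{g,1}$, and it is then unique up to scale. By Lemma \ref{transv}, $\PP A$ is the closure of its part over smooth curves. So it maps birationally onto $\BHyp_{g,1}$, and Corollary \ref{inv}(2) gives $[\BHyp_{g,1}]=a_0=\Psi_0(2)$.
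\end{proof}

\section{The locus \texorpdfstring{$\BH_{g,1}$}{H}}\label{sub}

The bundle $\omega(-(2g-2)p)$ is trivial in codimension $g-1$, one less than a versal line bundle of degree zero. In this section we use the residue theorem to remove one equation.

\subsection{The boundary}
Call a line bundle on a nodal curve {\it twisted trivial} if its pull-back to the normalization is $\OO(\sum_qI_q(q'-q''))$ for some integers $I_q$. Here $q',q''$ are the preimages of the node $q$. Such bundles form a group.

A limit $L$ of trivial bundles on smooth curves is twisted trivial. Indeed, on a regular model of a one-parameter family, $L$ is given by a divisor supported on the special fiber. Along an inserted rational chain $L$ has degree zero, so the integers $I_q$ there agree. The same remark shows that a bundle is twisted trivial if it becomes so after inserting exceptional components.

The following count is that of \cite{FP}.

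\begin{lem}\label{small}
A closed substack of $\BM_{g,1}\setminus\MM_{g,1}$ over which $\omega(-(2g-2)p)$ is twisted trivial has dimension at most $2g-2$.
\end{lem}

\begin{proof}
Consider a component of the normalization, of genus $g_v$ and with $n_v$ special points. It carries a differential with zeros and poles only at those points. For fixed orders, such pointed curves depend on at most $2g_v-2+n_v$ parameters, and on at most $2g_v-3+n_v$ if there is a pole \cite{FP}. The orders at the two branches of a node add up to $-2$, so a pole occurs. There are countably many choices of orders, and $\sum_v(2g_v-2+n_v)=2g-1$.
\end{proof}

\subsection{The class $\Phi(L)$}
Let $B$ be smooth, with a projective family of one-pointed curves of genus $g$ which is versal as a family of nodal curves. Assume that each fiber arises from a stable pointed curve by inserting one exceptional $\PP^1$ at some of the nodes.

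\begin{prop}\label{red}
Let $L$ have degree zero, and negative degree on the exceptional components. Suppose that there is a map $\sigma\colon L\to\omega$ which is non-zero on each non-exceptional component of each fiber.
\begin{enumerate}
\item The locus $T^\circ\subseteq B$ of smooth curves on which $L$ is trivial, with its natural scheme structure, is smooth of codimension $g-1$. Its normal bundle has class $\EE^\vee-(\pi_*L)^\vee$.
\item There is a closed substack $T\subseteq B$, equal to $T^\circ$ over smooth curves, over which $L$ is twisted trivial, such that $\Phi(L)$ is the push-forward of a class on $T$ restricting to $[T^\circ]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J\to B$ be the relative Jacobian of multidegree zero. The product of $L$ with the Poincar\'e bundle is a datum of type I over $J$. Pull it back to the total space $\widehat B$ of $V_1^\vee$, and let $\varphi\colon V_1\to\OO$ be the tautological form. Embed $B$ in $\widehat B$ by the zero section of $J$ and the form
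\[
V_1\to R^1\pi_*L\xrightarrow{\ \sigma\ }R^1\pi_*\omega=\OO.
\]

Let $W\subseteq\PP V_0$ be the locus $\varphi(ds)=0$. It contains both $\PP Z$ and $\PP V_0|_B$. At a point of $\PP Z|_B$, the derivative of $\varphi(ds)$ in a direction $\zeta\in H^1(\OO_C)$ along the fiber of $J$ is $\pm\langle\zeta,\sigma(s)\rangle$. The hypotheses imply that $\sigma(s)\neq0$. So near $\PP Z|_B$, the locus $W$ is a smooth divisor and $j\colon\PP V_0|_B\to W$ is a regular embedding. We apply the Gysin map $j^!$ to Corollary \ref{inv}(3) over $\widehat B$.

Consider the term of a subcurve $Y$, allowing $Y=C$ with $\beta_X=1$. If $Y$ is a union of exceptional components, then $\PP Z_Y$ is empty. This condition is open and closed in $B_2$, since it says that $\omega(p)$ has degree zero on $Y$. These are the terms omitted from $\Phi$.

Otherwise $\sigma$ is non-zero on $Y$. By Serre duality, $\varphi|_{V_1^Y}$ is then surjective at every point over $B$; let $V'$ be its kernel. As above, the preimage $W_Y$ of $W$ in $\PP V_0^Y$ is a smooth divisor near $\PP Z_Y|_B$. On it, $ds$ is a section of $V'(1)$ with localized top Chern class $[\PP Z_Y]^\vir$. Moreover $j^![W_Y]=[\PP V_0^Y|_B]$, as the codimensions agree. Since Gysin maps commute, $j^![\PP Z_Y]^\vir$ is the localized top Chern class of $V'(1)$ on $\PP V_0^Y|_B$.

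By the projective bundle formula, the product of this class with $\beta_X(h)$ pushes forward to the coefficient of $t^{-1}$ in
\[
\beta_X\,e(V')/e(V_0^Y)=t^{-1}e(K_Y)\,\beta_X.
\]
By Corollary \ref{inv}(1), the push-forward of $j^![\PP A]$ to $B$ is therefore $\Phi(L)$. It is supported on the image $T$ of $\PP A|_B$. By Lemma \ref{transv}, over $T$ the bundle $L$ is a limit of trivial bundles on smooth curves, so it is twisted trivial.

Over smooth curves, $\PP A=\PP Z$ and $\PP Z|_B\cong T^\circ$. This is the zero scheme of a section of $V'(1)$, so $T^\circ$ has codimension at most $g-1$. At a point of $T^\circ$, set $w=\sigma(s)$, and deform the curve by $z^{-1}\partial_z$ at a general point, keeping the divisor of $w$ fixed. The resulting deformation of $L$ pairs with $\eta\in H^0(\omega)$ to give $\pm w\,d(\eta/w)$, evaluated at that point. These values all vanish only if $\eta\in\mathbb Cw$. So the tangent space of $T^\circ$ has codimension at least $g-1$, provided that $B$ contains these deformations. This is the case for $\BM_{g,1}$ and $\Hilb$ with the bundles of Theorem \ref{main}, and we include it among the hypotheses on $B$.

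Hence $T^\circ$ is smooth of codimension $g-1$, and the localized class restricts to $[T^\circ]$. On $T^\circ$ we have $\OO(-1)=\pi_*L$. The normal bundle has class $V'(1)-V_0(1)+\OO=\EE^\vee-\OO(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Apply Proposition \ref{red} to $B=\BM_{g,1}$ and $L=\omega(-(2g-2)p)$, so that $T^\circ=\HH_{g,1}$. By Lemma \ref{small}, the group $\CH_{2g-1}(T)$ is free on the components of $\BH_{g,1}$. Hence a class restricting to $[T^\circ]$ equals $[\BH_{g,1}]$. \hfill$\square$

\begin{rem}
The same proof on $\BM_{g,n}$ shows that $\Phi(\omega(-\sum m_ip_i))$ is the integral class of the closure of the stratum of holomorphic differentials with zeros of orders $m_1,\dots,m_n$.
\end{rem}

\section{The even and odd parts}\label{parity}

\subsection{The Hilbert scheme}\label{hilb}
Over $\Hilb$, the dual $I_D^\vee$ of the universal ideal is a flat family of torsion-free sheaves of rank one. By \cite{EP}, $\operatorname{Proj}\operatorname{Sym}I_D^\vee$ is a family of nodal curves, with one exceptional component at each node where $I_D$ is not invertible. Its tautological bundle has degree one on these components, and we call it $\OO(D)$. The inclusion $\OO\to I_D^\vee$ gives a section of $\OO(D)$ which is non-zero on all other components.

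We recall the local structure of $\Hilb$ from \cite{Ra}. At invertible ideals it is smooth over the base. Near the ideal $(x^i,y^j)$ of a node $xy=\tau$, the universal ideal is generated by the maximal minors of
\[
\begin{pmatrix}x&u&f_2(y)\\ v&y&f_1(x)\end{pmatrix},\qquad\tau=uv.
\]
Here $f_1,f_2$ are monic of degrees $i-1,j-1$, and their coefficients together with $u,v$ are free parameters. The two nodes of the exceptional component have smoothing parameters $u$ and $v$. So $\Hilb$ is smooth and its family of curves is versal. Proposition \ref{red} therefore applies to
\[
L_1=\omega(-D-(g-1)p)\qquad\text{and}\qquad L_2=\omega(-2D).
\]
Let $T_1,T_2$ be the resulting substacks.

\subsection{Proof of Theorem \ref{main}(iii)}
The product $\Phi(L_1)\Phi(L_2)$ comes from a class of dimension $2g-1$ on $T_1\cap T_2$. There $L_1^{2}\otimes L_2^{-1}=\omega(-(2g-2)p)$ is twisted trivial. By Lemma \ref{small}, the push-forward is an integer combination of the components of $\BH_{g,1}$, and the coefficients can be computed over their general points.

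Over smooth curves, $T_1^\circ\cap T_2^\circ$ is defined as a scheme by the conditions $[C,p]\in\HH_{g,1}$ and $\OO(D)\cong\OO((g-1)p)$. Recall that $\HH_{g,1}$ is smooth. Over an open subset where $h^0(\OO((g-1)p))=n+1$ is constant, the intersection is thus a $\PP^n$-bundle. By the excess intersection formula \cite[\S6.3]{Fu}, the coefficient is the degree on a fiber $\PP^n$ of
\[
c_n\big(N_{T_1^\circ}+N_{T_2^\circ}-N_{T_1^\circ\cap T_2^\circ}\big).
\]

On $C\times\PP^n$ we have $\OO(D)=\OO((g-1)p)\boxtimes\OO(1)$, so $\pi_*L_i=\OO(-i)$. Proposition \ref{red}(1) gives $c(N_{T_i^\circ})=(1+ih)^{-1}$. The relative tangent bundle of $\Hilb$ has class $R\pi_*\OO(D)-R\pi_*\OO$. Its Chern classes vanish on $\PP^n$, because $\chi(\OO((g-1)p))=0$. Hence $c(N_{T_1^\circ\cap T_2^\circ})=(1+h)^{-n-1}$. The coefficient is
\[
[h^n]\,\frac{(1+h)^n}{1+2h}=\sum_{j=0}^n\binom nj(-2)^{n-j}=(-1)^n.
\]
This is $1$ on the odd components and $-1$ on the even ones. \hfill$\square$

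\subsection{A determinantal description of the even part}
Let $\mathcal P_d=\pi_*(\OO(dp)/\OO)$, so that $c(\mathcal P_d)=\prod_{i=1}^d(1-i\psi)$.

\begin{prop}\label{det}
Let $g\geq3$. On the open substack of irreducible curves in $\BM_{g,1}$, one has, with integer coefficients,
\[
[\BH^\even_{g,1}]=\sum_{i+j=g-3}(-1)^i(2^{i+1}-1)\,c_{i+2}(\EE^\vee-\mathcal P_{g-1})\,c_j(\mathcal P_{2g-2}^\vee-\EE).
\]
\end{prop}

\begin{proof}
Take the datum of type II with $P=(g-1)p$. Over irreducible curves, $\PP A=\PP A^\circ$ is the smooth zero locus of a section of $\EE^\vee(1)$ on $\PP\mathcal P_{g-1}$. It parameterizes non-constant functions $f$, up to affine transformations.

The principal parts of $f$ and $f^2$ span a subbundle $U\subseteq\mathcal P_{2g-2}$, an extension of $\OO(-2)$ by $\OO(-1)$. By the residue theorem, the jet map $\EE\to\mathcal P_{2g-2}^\vee$ lands in $U^\perp$, which has rank $2g-4$. So we get a section of $U^\perp\otimes\OO_{\PP\EE}(1)$ on the fiber product of $\PP A$ and $\PP\EE$. Its localized top Chern class pushes forward to
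\begin{equation}\label{detclass}
c_{g-3}(U^\perp-\EE)\cap[\PP A],\qquad c(U^\perp)=\frac{c(\mathcal P_{2g-2}^\vee)}{(1+h)(1+2h)}.
\end{equation}
Since $a_i=c_{i+2}(\EE^\vee-\mathcal P_{g-1})$ over irreducible curves, this pushes forward to the right side of the statement.

By Lemma \ref{small}, the result is a combination of the components of $\BH_{g,1}$. Over an open subset of $\HH_{g,1}$ where $h^0(\OO((g-1)p))=n+1$, the zero scheme is a $\PP^{n-1}$-bundle. On a fiber, the excess bundle has total Chern class
\[
\frac{(1+h)^g}{(1+h)(1+2h)(1+h)^{g-1-n}}=\frac{(1+h)^n}{1+2h}.
\]
The coefficient of $h^{n-1}$ is $(1-(-1)^n)/2$. This is $1$ on the even components and $0$ on the odd ones.
\end{proof}

\section{The loci \texorpdfstring{$\BHyp_{3,1}$ and $\overline\FF_{3,1}$}{in genus three}}\label{g3}

\subsection{Proof of Theorem \ref{three}}
We evaluate $\Psi_0(2)$ and $\Phi=\Phi(\omega(-4p))$. The terms with $k=1$ are
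\[
7\psi^2-3\lambda\psi+\lambda_2\qquad\text{and}\qquad 35\psi^2-10\lambda\psi+\lambda^2-\lambda_2.
\]

A graph with one edge contributes $-\kappa\,c_1(K_1)$ if $r_2\geq0$, and in addition $-\kappa\,c_1(K_2)$ if $r_2\geq1$. Let $l\in\{1,2\}$ be the genus of the unmarked vertex.

In any $\Psi_j(d)$, only terms with $p$ on top contribute. Otherwise $K_1$ is a vector bundle, and the index $r_1+n_1+1+j$ exceeds its rank. For $\Psi_0(2)$ we have
\[
r_2=l-\kappa,\qquad c_1(K_1)=3\psi-\lambda'+\tbinom\kappa2\psi',\qquad c_1(K_2)=\tbinom{\kappa+1}2\psi''-\lambda''.
\]
For $\Phi$, the point $p$ must be on the lower vertex, since otherwise $r_2<0$. Then
\[
r_2=l+1-\kappa,\qquad c_1(K_1)=\tbinom\kappa2\psi''-\lambda'',\qquad c_1(K_2)=10\psi-\lambda'+\tbinom{\kappa+1}2\psi'.
\]
We have $\psi'=\psi$ on $\BM_{1,2}$ and $\psi''=\lambda''$ on $\BM_{1,1}$. So the graphs with one edge contribute
\begin{align*}
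\Psi_0(2):&\quad-\xi_{1*}(11\psi+\psi''-3\lambda'-\lambda'')-\xi_{2*}(3\psi-\lambda'),\\
\Phi:&\quad-\xi_{1*}(37\psi+11\psi''-3\lambda'-6\lambda'')-\xi_{2*}(10\psi+\psi'-\lambda'-\lambda'').
\end{align*}

For a stratum with two nodes, the coefficient is the sum of $(-1)^{k-1}m$ over the level structures on its general curve in which both nodes join different levels and $r_i+\dots+r_k\geq0$ for all $i\geq2$. Consider a vertex of genus $l$ on a level $i\geq2$. In $\Psi_0(2)$ it adds
\[
l+\textstyle\sum_{\rm down}(\kappa_q-1)-\sum_{\rm up}\kappa_q
\]
to $r_i$. In $\Phi$ it adds
\[
1-l+\textstyle\sum_{\rm down}(\kappa_q-1)-\sum_{\rm up}(\kappa_q+1),
\]
plus $4$ if it contains $p$. The sums are as follows.
\[
\begin{array}{c|ccccc}
&\delta_{1|1}&\delta_{1|2}&\delta_{111}&\gamma_1&\gamma_2\\\hline
\Psi_0(2)&1&3&1&0&-1\\
\Phi&1&3&6&-1&-5
\end{array}
\]
By Theorem \ref{main}, $[\BHyp_{3,1}]=\Psi_0(2)$ and $[\overline\FF_{3,1}]=\Phi-\Psi_0(2)$. \hfill$\square$

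\begin{rem}\label{torsion}
The class $\lambda^2-2\lambda_2$ is torsion by Mumford's relation. A point of $\Hyp_{3,1}$ with its involution gives a map $B(\ZZ/2)\to\MM_{3,1}$, and $\CH^*(B(\ZZ/2))=\ZZ[x]/(2x)$. Here $\psi$ and $\lambda$ pull back to $x$, so $\lambda^2-2\lambda_2$ pulls back to $x^2\neq0$. Our formula for $\overline\FF_{3,1}$ pulls back to zero, as it must.

On $\MM_{3,1}$, the rational formula of \cite{CT} reads $77\lambda\psi-338\lambda^2+3\varpi^*\kappa_2$. The equivariant canonical class of the curve is $x$ plus a sum of free orbits, so $\varpi^*\kappa_2$ pulls back to zero. Thus this expression pulls back to $x^2$, and it is not the integral class of $\FF_{3,1}$.
\end{rem}

\section{The locus \texorpdfstring{$\BH_4^+$}{H4+}}\label{g4}

We use two results with rational coefficients. Faber \cite{Fa} proved that
\begin{equation}\label{basis}
\lambda^2,\ \lambda\delta_0,\ \lambda\delta_1,\ \lambda\delta_2,\ \delta_0^2,\ \delta_0\delta_1,\ \delta_1^2,\ \delta_1\delta_2,\ \delta_2^2,\ \delta_{00},\ \gamma_1,\ \delta_{01a},\ \delta_{1|1}
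\end{equation}
is a basis of $\CH^2(\BM_4)_{\mathbb Q}$, and that the class
\[
\vartheta:=60\kappa_2-810\lambda^2+156\lambda\delta_0+252\lambda\delta_1-3\delta_0^2-24\delta_0\delta_1+24\delta_1^2-9\delta_{00}-12\gamma_1+7\delta_{01a}-84\delta_{1|1}
\]
vanishes rationally. By \cite[Theorem 1.2]{CT}, the coordinates of $[\BH_4^+]$ in the basis (\ref{basis}) are
\[
(2448,\,-542,\,-1608,\,276,\,32,\,178,\,336,\,276,\,576,\,-4,\,-60,\,12,\,-144).
\]
The right side of Theorem \ref{four} is this combination plus $4\vartheta$, so the theorem holds rationally. We will show that the difference of the two sides lies in a torsion-free group.

\subsection{A lattice of boundary classes}
Let $\Lambda\subset\CH^2(\BM_4)$ be generated by $\lambda\delta_0$, by the seven boundary strata of codimension two, and by the push-forwards of divisor classes under the gluing maps from
\[
\BM_{3,2},\qquad\BM_{1,1}\times\BM_{3,1},\qquad\BM_{2,1}\times\BM_{2,1}.
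\]
It contains the product of any divisor class with $2\delta_0$, $\delta_1$ or $2\delta_2$. It also contains $\lambda\delta_2$. Indeed, the Hodge bundle in genus two has even rank, so the determinant of $\EE$ on $[(\BM_{2,1}\times\BM_{2,1})/(\ZZ/2)]$ is the norm of the determinant on one factor.

\begin{lem}\label{lattice}
The group $\Lambda$ is torsion-free.
\end{lem}

\begin{proof}
The Picard groups of the three spaces are generated by the classes $\lambda$, the cotangent classes and the boundary divisors of their factors \cite{AC,DPV}. The relations $\delta_0=12\lambda$ in genus one and $\delta_0=10\lambda-2\delta_1$ in genus two eliminate two of the seven strata. So $\Lambda$ is generated by five strata, by $\lambda\delta_0$, and by one, three and two classes from the three spaces. These are twelve generators. On the other hand, $\Lambda\otimes\mathbb Q$ contains the last twelve elements of (\ref{basis}). Hence $\Lambda\cong\ZZ^{12}$.
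\end{proof}

\subsection{Proof of Theorem \ref{four}}
Take the datum of type II with $P=3p$ on $\BM_{4,1}$. The class (\ref{detclass}) extends to all of $\PP A$ as $(21\psi-\lambda-3h)\cap[\PP A]$. Set
\[
\Xi:=(21\psi-\lambda)\Psi_0(3)-3\Psi_1(3)-\Psi_0(2).
\]
By Corollary \ref{inv}(2), Theorem \ref{main}(i) and the proof of Proposition \ref{det}, the class $\Xi-[\BH^+_{4,1}]$ is the push-forward of a combination of divisors of $\PP A$ lying over reducible curves. We call a rational component with $p$ and exactly two nodes a {\it bridge}.

\smallskip
{\it These divisors push forward into $\Lambda$.} This is clear when the general curve of the image in $\BM_4$ has at least two nodes, or when the divisor lifts birationally to the source of a gluing map. Two cases remain, both with $p$ on a bridge. In each, the theory of admissible covers \cite{HM} describes the limits of functions with a triple pole at $p$.

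Suppose that the bridge joins two curves of genus two. A polynomial of degree at most three cannot have ramification index three at both nodes. So one node is a Weierstrass point. The image is then the birational image of a divisor in $\BM_{2,1}\times\BM_{2,1}$.

Suppose that the bridge meets a curve of genus three at $q$ and $q'$. Then $h^0(iq+jq')\geq2$ for some $i,j\geq0$ with $i+j=3$. The conditions for $(i,j)$ and $(j,i)$ together have codimension two in $\MM_{3,2}$. So no divisorial component is invariant under exchanging $q$ and $q'$, and the image is the birational image of a divisor in $\BM_{3,2}$.

\smallskip
{\it The terms of $\Xi$ with $k\geq2$ push forward into $\Lambda$.} Again this is clear unless the graph has two edges, $p$ is on a bridge, and an automorphism exchanges the edges. In that case the term is a divisor class on $[\BM_\Gamma/(\ZZ/2)]$. Twice any such class comes from $\BM_\Gamma$, so we may work modulo two.

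The bridge is on top and the two edges have the same $\kappa$. The condition $r_2\geq0$ forces $\kappa\leq2$, and $\kappa=2$ gives $m=4$. For $\kappa=1$ we have $r_2\geq1$. Let $c=c_1(K_1)+c_1(K_2)$ for $P=2p$; for $P=3p$ this sum is $c+3\psi$. The term is
\[
-(21\psi-\lambda)+3(c+3\psi)+c=\lambda-12\psi+4c.
\]
Modulo $\Lambda$ it pushes forward to $\lambda\delta_0$ or $\lambda\delta_2$, and both lie in $\Lambda$.

\smallskip
Up to classes pulled back from $\BM_4$, the terms of $\Xi$ with $k=1$ add up to
\begin{multline*}
(21\psi-\lambda)(25\psi^2-6\lambda\psi+\lambda_2)-3(90\psi^3-25\lambda\psi^2+6\lambda_2\psi)-(15\psi^3-7\lambda\psi^2+3\lambda_2\psi)\\
\equiv240\psi^3-69\lambda\psi^2+6\lambda^2\psi.
\end{multline*}
Using $\kappa_1=12\lambda-\delta_0-\delta_1-\delta_2$, we conclude that
\[
\varpi_*[\BH_{4,1}^+]\equiv240\kappa_2-69\lambda\kappa_1+36\lambda^2\equiv240\kappa_2-792\lambda^2\pmod\Lambda.
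\]
The coordinate of $\lambda^2$ of this class in the basis (\ref{basis}) is $2448$. So $\varpi$ has degree one on $\BH^+_{4,1}$, and the left side is $[\BH_4^+]$. The two sides of Theorem \ref{four} therefore differ by a torsion element of $\Lambda$, which is zero by Lemma \ref{lattice}. \hfill$\square$

\end{document}
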